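\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Disconnected boundaries and Ricci curvature]{Mean curvature of disconnected boundaries under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov's conjecture that if a complete manifold with nonnegative Ricci curvature has disconnected boundary with mean curvature at least $-\mu$, then no boundary component has mean curvature at least $\mu+\varepsilon$. More generally, we obtain the sharp inequality for any lower Ricci bound. For mean convex domains in $\mathbb{R}^n$, we also determine exactly how fast the mean curvature must decay.
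\end{abstract}
\maketitle

\section{Introduction}

Kasue \cite{Kas83} showed that a complete manifold with $\Ric\ge0$ and disconnected mean convex boundary is a product, provided that one boundary component is compact. Croke and Kleiner \cite{CK92} proved a warped version. Cucinotta and Mondino \cite{CuM24} removed the compactness assumption in dimension three, and also when one component is convex, parabolic and has nonnegative intrinsic Ricci curvature. In general it cannot be removed: the half-space theorem \cite{HM90} fails in $\mathbb{R}^n$ for $n\ge4$, because of the catenoid.

What survives is a restriction on the mean curvature $H$. Ge \cite{Ge26} and Xue \cite{Xue26} independently proved that $\inf H=0$ on each boundary component of a mean convex domain in $\mathbb{R}^n$ with disconnected boundary. This was Conjecture 1 in \cite{Gro19}. Xue also proved a sharp inequality for domains in hyperbolic space, and the decay rate $o(R^{-2})$ in $\mathbb{R}^n$. Both proofs use the geometry of the ambient space form. Gromov expected that a Ricci bound on the domain itself should be enough:

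\begin{conjecture}[Section 3, Conjecture 3 in \cite{Gro19}]\label{conj}
Let $X$ be a complete manifold with $\Ric\ge0$ whose boundary is disconnected and satisfies $H\ge-\mu$. Then no component of $\partial X$ satisfies $H\ge\mu+\varepsilon$ with $\varepsilon>0$.
\end{conjecture}

We prove this conjecture in all dimensions. Throughout, $X$ is a connected Riemannian manifold of dimension $n\ge2$ with smooth metric and $C^2$ boundary, complete for its length distance $d$. The unit ball of $\mathbb{R}^n$ has $H=n-1$. We write
\[
\partial X=\Sigma\sqcup\Gamma,
\]
where $\Sigma$ and $\Gamma$ are nonempty unions of boundary components.

\begin{theorem}\label{thm:main}
If $\Ric\ge-(n-1)\kappa^2$ on $X$, with $\kappa\ge0$, then
\[
\inf_\Sigma H+\inf_\Gamma H\le 2(n-1)\kappa\tanh\Big(\frac{\kappa\, d(\Sigma,\Gamma)}{2}\Big).
\]
In particular, Conjecture \ref{conj} holds.
\end{theorem}

No assumption is made on sectional curvature, injectivity radius, volume growth or the second fundamental form. For $\kappa=0$ and $X\subset\mathbb{R}^n$ we recover the theorem of Ge, and for domains in space forms we recover the inequality of Xue. Equality holds for a tubular neighborhood of a totally geodesic hyperplane in a space form of curvature $-\kappa^2$. The difficult case is $d(\Sigma,\Gamma)=0$. It follows from a local estimate, which also gives a rate of decay.

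\begin{theorem}\label{thm:local}
There are $\beta=\beta(n)>0$ and $C=C(n)$ with the following property. Let $o\in X$, $D=d(o,\Sigma)+d(o,\Gamma)$, $R\ge CD$ and $\eta=D^\beta R^{-1-\beta}$. If $\Ric\ge-\eta/D$ on $B_R(o)$, then
\[
\inf_{\Sigma\cap B_R(o)}H+\inf_{\Gamma\cap B_R(o)}H\le C\,\frac{D^{\beta}}{R^{1+\beta}}.
\]
\end{theorem}

Our exponent is small, and we do not know the best one. In $\mathbb{R}^n$ one can take $\beta=1$ \cite{Xue26}, but Example \ref{ex} shows that $\beta\le1/3$ is necessary under $\Ric\ge0$ when $n\ge5$. In Euclidean space we can go beyond the rate $o(R^{-2})$ and give the exact condition.

\begin{theorem}\label{thm:euclid}
Let $X\subset\mathbb{R}^n$ be a closed connected domain with $C^2$ disconnected boundary and $H\ge0$. Let $\Sigma$ be a boundary component, and place the origin on $\Sigma$. Let $D$ be the Euclidean distance from $0$ to $\partial X\setminus\Sigma$, and put $h(R)=\inf\{H(x):x\in\Sigma,\ R\le|x|\le2R\}$. Then $R^2h(R)\to0$ as $R\to\infty$, and
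\[
\int_{100D}^\infty R\,h(R)\,dR\le27(n-1)D .
\]
Conversely, let $n\ge4$, and let $g:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing with $\int_0^\infty R\,g(R)\,dR<\infty$. Then there is a mean convex domain in $\mathbb{R}^n$ with two boundary components on which $H(x)\ge g(|x|)$ for all large $|x|$.
\end{theorem}

For instance, the lower bound $|x|^{-2}(\log|x|)^{-p}$ near infinity is possible for $n\ge4$ if and only if $p>1$.

Here is the idea of the proof of Theorem \ref{thm:local}. The width $u=d(\cdot,\Sigma)+d(\cdot,\Gamma)$ is strictly superharmonic midway between the two boundaries, and we want to contradict this at a penalized minimum, as in \cite{Ge26}. The obstacle is that shortest paths in $X$ can run along $\partial X$, so the distance to a point has no Laplacian comparison at scales larger than the width. We therefore minimize over long chains of nearby points, with a weak potential that favors the middle of $X$. At the scale of the width, $X$ almost splits in the sense of Cheeger and Colding \cite{CC96}. This lets us slide a chain toward the middle at negligible cost, so a minimizing chain stays away from $\partial X$. Its second variation then involves only the Ricci curvature. This last step is a multi-point maximum principle (see \cite{And15}) in the tradition of Frankel \cite{Fra66}.

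\section{Proof of the main theorem}

In this section we prove Theorems \ref{thm:local} and \ref{thm:main}. Constants denoted by $C$, and those implicit in $O(\cdot)$, depend only on $n$. The sets $\Sigma$ and $\Gamma$ are closed and disjoint, and closed balls of $X$ are compact. Set
\[
\rho=d(\cdot,\Sigma),\qquad \sigma=d(\cdot,\Gamma),\qquad u=\rho+\sigma>0,\qquad v=\rho-\sigma .
\]
To \emph{slide} $z$ by $s\le\rho(z)$ toward $\Sigma$ means to replace it by the point $z'$ at distance $s$ along a shortest path from $z$ to $\Sigma$. Then $\rho(z')=\rho(z)-s$ and $|\sigma(z')-\sigma(z)|\le s$. Hence
\begin{equation}\label{eq:slide}
u(z')\le u(z),\qquad v(z)-2s\le v(z')\le v(z).
\end{equation}
Sliding toward $\Sigma$ if $v(z)>0$, and toward $\Gamma$ if $v(z)<0$, we find for each $z$ a point $z^\circ$ with
\begin{equation}\label{eq:mid}
v(z^\circ)=0,\qquad u(z^\circ)\le u(z),\qquad d(z,z^\circ)\le u(z).
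\end{equation}

Upper bounds for Laplacians are meant in the barrier sense, and so also hold in the sense of distributions. We first recall the standard comparison for the distance to a boundary (cf.\ \cite{Kas83,Per14}).

\begin{lemma}\label{lem:lap}
Suppose that $u>|v(z)|$ and $\Ric\ge-K$ on the closed ball of radius $u(z)$ about $z$. Then $z$ is an interior point. If $x\in\Sigma$ is a point nearest to $z$ and $\psi\in C^1[0,\rho(z)]$ satisfies $\psi(\rho(z))=1$, then
\begin{equation}\label{eq:lap}
\Delta\rho(z)\le-\psi(0)^2H(x)+\int_0^{\rho(z)}\big((n-1)\psi'^2+K\psi^2\big)\,dt,
\end{equation}
and the barriers have unit gradient. The same holds for $\sigma$ and $\Gamma$.
\end{lemma}

\begin{proof}
Since $|v(z)|<u(z)$, both $\rho(z)$ and $\sigma(z)$ are positive. If a shortest path from $z$ to $\Sigma$ met $\Gamma$ at $y$, we would have $\rho(z)\ge\sigma(z)+u(y)$, contrary to the hypothesis. So the path is a geodesic which meets $\partial X$ only at $x$, and does so orthogonally.

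Extend the metric slightly across $\Sigma$ near $x$. Take a smooth piece of hypersurface touching $X$ from outside at $x$, with second fundamental form there equal to that of $\Sigma$ minus $\varepsilon$ times the metric. It has no focal point on the closed geodesic segment, so its normal coordinate $\bar\rho$ is a smooth upper barrier for $\rho$ at $z$. Along the geodesic, $f=\Delta\bar\rho$ satisfies $f(0)=-H(x)+(n-1)\varepsilon$ and $f'\le K-f^2/(n-1)$. Hence $(\psi^2f)'\le(n-1)\psi'^2+K\psi^2$, and we integrate.
\end{proof}

Next we show that sliding almost preserves the quantity
\[
Q(y,z)=d(y,z)^2-(\rho(y)-\rho(z))^2
\]
where $u$ is almost minimal. This is a form of the Pythagorean theorem of Cheeger and Colding \cite{CC96}, and the proof follows their method. We include it because we need an error that is a power of the parameter. Put
\[
\alpha=\frac1{8(n+1)(2n+1)}.
\]

\begin{lemma}\label{lem:split}
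There is $r=r(n)\in(0,10^{-3})$ with the following property. Let $0<\theta\le1$, and let $B_{1/10}(q)$ have compact closure in the interior of $X$. Assume that $u(q)\le1+\theta$, and that on this ball
\[
\Ric\ge-\theta,\qquad u\ge1,\qquad \Delta u\le0,\qquad \Delta\rho\le\theta,\qquad\Delta\sigma\le\theta .
\]
If $y,z,z'\in B_r(q)$ and $z'$ is obtained by sliding $z$ toward $\Sigma$, then
\[
|Q(y,z')-Q(y,z)|\le C\theta^\alpha .
\]
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. Write $\ell=10^{-3}$, $B_t=B_t(q)$ and $V=\vol B_\ell$. We use four local consequences of the Ricci bound on $B_{100\ell}$.
\begin{itemize}
\item[(a)] Bishop--Gromov: $\vol B_{16\ell}\le CV$, and $\vol B_\tau(y)\ge\tau^nV/C$ for $y\in B_\ell$ and $\tau\le\ell$.
\item[(b)] Cheng--Yau \cite{CY75}: if $b$ is harmonic on $B_{7\ell}$, then $|\nabla b|\le C\operatorname{osc}b$ on $B_{4\ell}$.
\item[(c)] Cutoff functions \cite[Theorem 6.33]{CC96}: for $t=2\ell$ or $8\ell$, there is $\chi_t\in C_c^\infty(B_{2t})$ with $0\le\chi_t\le1$, $\chi_t=1$ on $B_t$ and $|\Delta\chi_t|\le C$.
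\item[(d)] The segment inequality \cite[Theorem 2.11]{CC96}: if $f\ge0$ and $c_{yz}$ denotes a shortest geodesic from $y$ to $z$, then
\[
\int_{B_\ell\times B_\ell}\Big(\int_{c_{yz}}f\Big)\,dy\,dz\le CV\int_{B_{2\ell}}f .
\]
It implies the Poincar\'e inequality $\inf_{c\in\mathbb{R}}\int_{B_\ell}|f-c|\le C\int_{B_{2\ell}}|\nabla f|$ for Lipschitz $f$.
\end{itemize}

\emph{Step 1.} Put $\theta_1=\theta^{1/(n+1)}$. We claim that $u-1\le4\theta_1$ on $B_{16\ell}$. The argument is that of Abresch and Gromoll \cite{AG90}. Let $y\in B_{16\ell}$ with $u(y)-1=4a>0$. Then $u-1\ge2a$ on $\overline B_a(y)$, so we are done if $d(y,q)\le a$. Otherwise, note that $d_y=d(y,\cdot)$ satisfies $\Delta d_y\le n/d_y$, so $d_y^{-n}$ is subharmonic. The maximum principle on $\{a\le d_y\le32\ell\}$ gives
\[
u-1\ge2a^{n+1}\big(d_y^{-n}-(32\ell)^{-n}\big).
\]
Evaluating at $q$ yields $\theta\ge a^{n+1}$, which proves the claim.

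\emph{Step 2.} The distributions $\theta-\Delta\rho$ and $\theta-\Delta\sigma$ are nonnegative measures, and their sum is $2\theta-\Delta(u-1)$. Testing this sum with $\chi_{8\ell}$ and using Step 1, we obtain $|\Delta\rho|(B_{8\ell})\le C\theta_1V$.

Choose a smooth domain $U$ with $B_{7\ell}\subset U\Subset B_{8\ell}$. Let $b$ be harmonic in $U$ and equal to $\rho$ on $\partial U$. Then $\operatorname{osc}b\le1$ and $|\rho-b|\le1$. Thus $|\nabla b|\le C_1$ on $B_{4\ell}$ for some $C_1=C_1(n)\ge1$, and
\[
\int_U|\nabla(\rho-b)|^2=-\int_U(\rho-b)\,\Delta\rho\le C\theta_1V .
\]
Since $|\nabla\rho|=1$ almost everywhere, $\int_{B_{4\ell}}\big||\nabla b|^2-1\big|\le C\theta_1^{1/2}V$. By the Bochner formula,
\[
\int_{B_{2\ell}}|\Hess b|^2\le\int\Big(\tfrac12(|\nabla b|^2-1)\Delta\chi_{2\ell}+\theta|\nabla b|^2\chi_{2\ell}\Big)\le C\theta_1^{1/2}V .
\]
Define $\tau$ by $\tau^{2n+1}=\theta_1^{1/4}$, so that $\sqrt\tau=\theta^\alpha$. Then
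\begin{equation}\label{eq:L1}
\int_{B_{2\ell}}\Big(|\Hess b|+\big||\nabla b|^2-1\big|\Big)\le C\tau^{2n+1}V .
\end{equation}
By the Poincar\'e inequality, after adding a constant to $b$ we also have $\int_{B_\ell}|\rho-b|\le C\tau^{2n+1}V$. Since $\rho-b$ is $C$-Lipschitz, (a) gives
\begin{equation}\label{eq:C0}
|\rho-b|\le C\tau\quad\text{on }B_{\ell/2}.
\end{equation}

\emph{Step 3.} Set $r=\ell/(2+2C_1)$. The flow $\Phi_s$ of $-\nabla b$ preserves volume, and maps $B_{2r}$ into $B_\ell$ for $0\le s\le2r$. The function $P(y,z)=d(y,z)^2-(b(y)-b(z))^2$ is $C$-Lipschitz on $B_\ell\times B_\ell$. For almost every $(y,z,s)$, the point $z_s=\Phi_s(z)$ is not in the cut locus of $y$. If $c:[0,1]\to X$ is the shortest geodesic from $y$ to $z_s$, then
\[
\partial_sP(y,z_s)=-2\langle\nabla b(z_s),\dot c(1)\rangle+2\big(b(z_s)-b(y)\big)|\nabla b|^2(z_s).
\]
The numbers $\langle\nabla b(z_s),\dot c(1)\rangle$ and $b(z_s)-b(y)$ differ by at most $\int_c|\Hess b|$. Therefore
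\[
|\partial_sP(y,z_s)|+|\partial_sb(z_s)+1|\le C\int_c|\Hess b|+C\big||\nabla b|^2-1\big|(z_s).
\]
Let $I(y,z)$ be the integral of the left side over $s\in[0,2r]$. Volume preservation, (d) and \eqref{eq:L1} give $\int_{B_{2r}\times B_{2r}}I\le C\tau^{2n+1}V^2$.

Now let $y,z,z'$ be as in the statement, and put $s=d(z,z')=\rho(z)-\rho(z')<2r$. Averaging over $B_\tau(y)\times B_\tau(z)\times B_\tau(z')$ and using (a), we find points $y_*,z_*,z_*'$ in these three balls with
\[
I(y_*,z_*)+I(z'_*,z_*)\le C\tau .
\]
Put $\hat z=\Phi_s(z_*)$. By \eqref{eq:C0} and $Q(z',z)=0$,
\begin{align*}
P(z'_*,\hat z)&=P(z'_*,z_*)+O(\tau)=O(\tau),\\
b(\hat z)&=b(z_*)-s+O(\tau)=b(z'_*)+O(\tau).
\end{align*}
Hence $d(z',\hat z)\le C\sqrt\tau$. It follows that
\[
Q(y,z')=P(y_*,\hat z)+O(\sqrt\tau)=P(y_*,z_*)+O(\sqrt\tau)=Q(y,z)+O(\sqrt\tau).\qedhere
\]
\end{proof}

We come to the key estimate. Fix the integer $N=39/\alpha$.

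\begin{proposition}\label{prop:chain}
There is $m_0=m_0(n)$ with the following property. Let $m\ge m_0$ be an integer, and put $\delta=m^{-N}$ and $\gamma=m^{-N-2}$. Let $p\in X$ satisfy $v(p)=0$ and $u(p)\le1+\delta$. Assume that on $B_{2m}(p)$ we have
\[
u\ge1,\qquad\Ric\ge-\gamma,\qquad H|_\Sigma\ge\lambda_1,\qquad H|_\Gamma\ge\lambda_2 .
\]
Then $\lambda:=\lambda_1+\lambda_2\le C\gamma$.
\end{proposition}

\begin{proof}
We may assume that $\lambda\ge7\gamma$, and we take $m$ large whenever needed. Put $\theta=\delta^{1/3}$, so that $\theta^\alpha=m^{-13}$.

\emph{Step 1: Laplacian bounds.} Lemma \ref{lem:lap} applies at every point of
\[
W=\{z\in B_{m+1}(p):|v(z)|<1,\ u(z)<2\}.
\]
With $\psi\equiv1$ it gives, on $W$,
\begin{equation}\label{eq:lapW}
\Delta\rho\le-\lambda_1+\gamma\rho,\qquad\Delta\sigma\le-\lambda_2+\gamma\sigma,\qquad\Delta u\le-\lambda+2\gamma\le0 .
\end{equation}
Suppose that $\lambda_1>0$. On $B_{1/10}(p)\subset W$ we have $\rho\ge2/5$. There we use \eqref{eq:lap} for $\rho$ with $\psi$ affine and $\psi(0)=1+\sqrt\delta$, and add the bound for $\Delta\sigma$. This gives $\Delta u\le-2\sqrt\delta\,\lambda_1+C\delta$. The function $u+200\delta\, d(p,\cdot)^2$ attains its minimum over $\overline B_{1/10}(p)$ in the open ball, where $\Delta d(p,\cdot)^2\le C$. Hence $\lambda_1\le C\sqrt\delta$. In the same way $\lambda_2\le C\sqrt\delta$. Since $\lambda\ge0$, we get $|\lambda_1|,|\lambda_2|\le C\sqrt\delta$, and so
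\begin{equation}\label{eq:theta}
\Delta\rho\le\theta,\qquad\Delta\sigma\le\theta\qquad\text{on }W.
\end{equation}
Define
\[
w=u-1+\gamma\big(\rho^2+\sigma^2-\tfrac12\big).
\]
Since $\rho^2+\sigma^2=(u^2+v^2)/2$, we have $w\ge u-1\ge0$ on $B_{2m}(p)$, and $w(p)\le3\delta$. By \eqref{eq:lapW} and \eqref{eq:theta},
\begin{equation}\label{eq:lapw}
\Delta w\le-\lambda+2\gamma+\gamma(4+2\theta u)\le-\lambda+7\gamma\qquad\text{on }W.
\end{equation}

\emph{Step 2: the minimizing chain.} Put $k=m^4$, $A=12k^2\gamma$ and $z_0=p$. Let $Z$ be the compact set $\overline B_m(p)\cap\{|v|\le1/2\}$, and let $(z_1,\dots,z_k)$ minimize
\[
F(z_1,\dots,z_k)=\sum_{j=1}^k\Big(w(z_j)+A\,d(z_{j-1},z_j)^2\Big)
\]
over $Z^k$. Comparison with the constant chain gives $F\le3k\delta$. Hence $\sum_jd(z_{j-1},z_j)^2\le m^2/(4k)$, and for every $j$,
\begin{equation}\label{eq:apriori}
d(z_{j-1},z_j)\le\frac1{2m},\qquad d(p,z_j)\le\frac m2,\qquad u(z_j)\le1+3k\delta\le1+\theta .
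\end{equation}
In particular $\overline B_{1/10}(z_j)\subset W$, and Lemma \ref{lem:split} applies with $q=z_j$.

\emph{Step 3: $|v(z_j)|<1/2$ for all $j$.} Suppose not. The hypotheses are symmetric in $\Sigma$ and $\Gamma$, so we may assume that $v(z_i)=1/2$ for some $i$. Let $t_0=3/4-r/4$. Slide each $z_j$ toward $\Sigma$ by $s_j=(\rho(z_j)-t_0)_+$, and call the result $z_j'$. Since $\rho=(u+v)/2$, we have
\[
s_0=0,\qquad s_i\ge r/4,\qquad s_j\le r/4+\theta/2\le r/2 .
\]
If $s_j>0$, then $v(z_j)\ge2t_0-1-\theta\ge1/2-r$. By \eqref{eq:slide} and \eqref{eq:apriori}, it follows that $z_j'\in Z$. Sliding does not increase $u$, and
\[
(\rho-s)^2+(\sigma+s)^2=\rho^2+\sigma^2-2s(v-s).
\]
Therefore $w(z_j')\le w(z_j)-\gamma s_j/2$ for all $j$.

The four points $z_{j-1},z_j,z_{j-1}',z_j'$ lie in $B_r(z_j)$. Two applications of Lemma \ref{lem:split} give $Q(z_{j-1}',z_j')\le Q(z_{j-1},z_j)+C\theta^\alpha$. Moreover $\rho(z_j')=\min\{\rho(z_j),t_0\}$, so $|\rho(z_j')-\rho(z_{j-1}')|\le|\rho(z_j)-\rho(z_{j-1})|$. Thus
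\[
d(z_{j-1}',z_j')^2\le d(z_{j-1},z_j)^2+Cm^{-13}.
\]
Since $kA=12m^{12}\gamma$, we conclude that
\[
F(z_1',\dots,z_k')-F(z_1,\dots,z_k)\le\gamma\Big(-\frac r8+\frac Cm\Big)<0 .
\]
This contradicts minimality.

\emph{Step 4: second variation.} By Step 3 and \eqref{eq:apriori}, the chain is an unconstrained local minimum of $F$. Join consecutive points by shortest geodesics $c_j:[0,1]\to W$, and let $E_1,\dots,E_n$ be a parallel orthonormal frame along the resulting broken geodesic. For each $i$, deform $c_j$ to
\[
c_{j,s}(t)=\exp_{c_j(t)}\Big(s\,\frac{j-1+t}{k}\,E_i\Big).
\]
This fixes $z_0$ and moves $z_j$ along a geodesic with velocity $(j/k)E_i$. The energy $\int_0^1|\dot c_{j,s}|^2dt$ is at least the squared distance between the endpoints, with equality at $s=0$. Its second derivatives at $s=0$, summed over $i$, equal
\[
\frac{2n}{k^2}-2\int_0^1\Big(\frac{j-1+t}{k}\Big)^2\Ric(\dot c_j,\dot c_j)\,dt\le\frac{2n}{k^2}+2\gamma\, d(z_{j-1},z_j)^2 .
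\]
Replace $w$ near each $z_j$ by upper barriers, and use \eqref{eq:lapw}. The second derivative test gives
\[
(\lambda-7\gamma)\sum_{j=1}^k\frac{j^2}{k^2}\le\frac{2nA}{k}+2\gamma A\sum_{j=1}^kd(z_{j-1},z_j)^2\le24nk\gamma+6k\delta\gamma .
\]
The sum on the left is at least $k/3$. Hence $\lambda\le C\gamma$.
\end{proof}

It remains to find a point and a scale at which Proposition \ref{prop:chain} applies. We do this by a second penalization, in the spirit of Ekeland's principle \cite{Eke74}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $\beta=1/(N+1)$ and $a=1/(N+2)$, so that $(1-a)(1+\beta)=1$ and $a(1+\beta)=\beta$. Let $\varepsilon=4D^a/R$, and let $p_0=o^\circ$ be as in \eqref{eq:mid}. The function
\[
u^a+\varepsilon\, d(p_0,\cdot)
\]
is proper, so it attains its minimum over the closed set $\{v=0\}$ at some point $p$. Comparison with $p_0$ gives $t:=u(p)\le D$ and $d(p_0,p)\le R/4$. Set
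\[
\xi=\varepsilon t^{1-a},\qquad m=\big\lfloor(a/(6\xi))^{\beta}\big\rfloor,\qquad\delta=m^{-N},\qquad\gamma=m^{-N-2}.
\]
We have $4t/R\le\xi\le4D/R$. If $R/D$ is large enough, then $m_0\le m\le1/\xi$ and $d(o,p)<R/2$. In particular $2mt\le R/2$, and $B_{2mt}(p)\subset B_R(o)$. Since $\xi^{1+\beta}=4^{1+\beta}\eta t$, we also have
\begin{equation}\label{eq:gamma}
\eta t\le\gamma\le C\eta t .
\end{equation}

Let $z\in B_{2mt}(p)$ with $u(z)\le t$. Then $d(p,z^\circ)\le3mt$. By the minimality of $p$ and the choice of $m$,
\[
u(z)^a\ge u(z^\circ)^a\ge t^a-3\varepsilon mt=t^a(1-3m\xi)\ge t^a(1-a\delta/2).
\]
Hence $u(z)\ge t(1-\delta/2)\ge t/(1+\delta)=:L$. Thus $u\ge L$ on all of $B_{2mt}(p)$.

Now divide all lengths by $L$. In the new metric $u(p)=1+\delta$, and on $B_{2m}(p)$ we have $u\ge1$ and $\Ric\ge-L^2\eta/D\ge-\eta t\ge-\gamma$. Proposition \ref{prop:chain} and \eqref{eq:gamma} give, in the original metric,
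\[
L\Big(\inf_{\Sigma\cap B_R(o)}H+\inf_{\Gamma\cap B_R(o)}H\Big)\le C\eta t .
\]
Since $L\ge t/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda_1=\inf_\Sigma H$ and $\lambda_2=\inf_\Gamma H$. We may assume that both are finite. Put $d_0=d(\Sigma,\Gamma)=\inf u$.

Suppose first that $d_0=0$. Fix $K>0$ with $\Ric\ge-K$. Choose $o$ with $D=u(o)$ arbitrarily small, and define $R$ by $(D/R)^{1+\beta}=KD^2$. Then $R/D$ is large and $\eta=KD$. Theorem \ref{thm:local} gives $\lambda_1+\lambda_2\le CKD$, and we let $D\to0$.

Suppose now that $d_0>0$. For small $s>0$, use \eqref{eq:mid} to choose $p$ with $v(p)=0$ and $u(p)\le d_0+s^3$. The function $u+2s\,d(p,\cdot)^2$ attains its minimum over $\overline B_s(p)$ at a point $z$ of the open ball. There $|v(z)|\le2s<d_0$, so Lemma \ref{lem:lap} applies. With $\psi(t)=\cosh\kappa(\rho(z)-t)$ it gives
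\[
\Delta\rho\le\cosh^2(\kappa\rho)\big((n-1)\kappa\tanh(\kappa\rho)-\lambda_1\big)\quad\text{at }z,
\]
and similarly for $\sigma$. Also $\Delta d(p,\cdot)^2\le2n+2$ on $B_s(p)$ for small $s$. By the minimum property, the sum of the bounds for $\Delta\rho$ and $\Delta\sigma$ is at least $-Cs$. As $s\to0$, both $\rho(z)$ and $\sigma(z)$ tend to $d_0/2$, and we obtain the stated inequality.

Finally, Conjecture \ref{conj} is the case $\kappa=0$, with $\Sigma$ a single component.
\end{proof}

\section{Proof of the Euclidean theorem}

We use the penalized square root of the distance from \cite{Ge26}; see \cite{CM26} for related differential inequalities for powers of the distance. The new point is to adapt the penalty to the decrease of the distance across each annulus, so that the resulting estimates can be summed.

Let $\Gamma=\partial X\setminus\Sigma$, and define
\[
D(R)=\min\{|x-y|:x\in\Sigma,\ |x|\le R,\ y\in\Gamma\}.
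\]
This function is nonincreasing, with values in $(0,D]$.

\begin{lemma}\label{lem:drop}
If $R\ge100D$, then $R^2h(R)\le24(n-1)\big(D(R)-D(3R)\big)$.
\end{lemma}

\begin{proof}
Choose $A$ with $\sqrt{D(R)}-\sqrt{D(3R)}<A<\sqrt D$. For small $\varepsilon>0$, put
\[
\phi(x)=A\big(|x|/R-1\big)_+^3-\varepsilon|x|^2,\qquad G(x,y)=\sqrt{|x-y|}+\phi(x).
\]
Let $(x,y)$ minimize $G$ over $(\Sigma\cap\overline B_{3R})\times\Gamma$, and put $L=|x-y|$. The minimum is at most $\sqrt{D(R)}$, whereas $G\ge\sqrt{D(3R)}+A-9\varepsilon R^2$ when $|x|\ge2R$. Since $|\nabla\phi|\le12A/R+6\varepsilon R$ on $B_{3R}$, for small $\varepsilon$ we get
\begin{equation}\label{eq:small}
|x|<2R,\qquad\sqrt L\le\sqrt{D(R)}+4\varepsilon R^2,\qquad2\sqrt L\,\sup_{B_{3R}}|\nabla\phi|\le\tfrac14 .
\end{equation}

The open segment from $x$ to $y$ lies in $B_{3R}$. It misses $\Gamma$, since $y$ is nearest to $x$. It also misses $\Sigma$, since by \eqref{eq:small} moving $x$ along it strictly decreases $G$. The hypersurface $\Sigma$ separates $\mathbb{R}^n$ into two components, one of which contains both $\Gamma$ and the interior of $X$. So the segment leaves $x$ on the side of $X$, and therefore lies in $X$.

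Let $e=(y-x)/L$, and let $\nu$ be the outward unit normal. The first variation gives $\nu_y=e$ and $-\langle e,\nu_x\rangle=\cos\vartheta$, where $\vartheta\in[0,\pi/2]$ and $\sin\vartheta\le1/4$. Choose orthonormal bases $\{e_i\}$ of $T_y\Gamma$ and $\{e_i'\}$ of $T_x\Sigma$ with
\[
e_i'=e_i\quad(i\le n-2),\qquad e'_{n-1}=\cos\vartheta\,e_{n-1}+\sin\vartheta\,e .
\]
Move $(x,y)$ in $\Sigma\times\Gamma$ with velocity $(e_i',e_i)$ and normal acceleration. Summing the second derivatives of $G$ over $i$ and multiplying by $2\sqrt L$, we get
\begin{align*}
0\le{}&\frac{(1-\cos\vartheta)^2-\frac12\sin^2\vartheta}{L}-\big(\cos\vartheta+2\sqrt L\,\langle\nabla\phi,\nu_x\rangle\big)H(x)\\
&-H(y)+2\sqrt L\,\tr_{T_x\Sigma}\Hess\phi .
\end{align*}
Since $\cos\vartheta\ge3/4$, the first term is nonpositive, and the factor in front of $H(x)$ is at least $1/2$. Hence
\[
0\le H(x)\le4\sqrt L\,\tr_{T_x\Sigma}\Hess\phi .
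\]
The right side is negative if $|x|\le R$. So $R<|x|<2R$, and there $\Hess\phi\le6A/R^2$. Thus $R^2h(R)\le24(n-1)A\sqrt L$. Letting $\varepsilon\to0$ and then letting $A$ decrease to its lower bound, we obtain
\[
R^2h(R)\le24(n-1)\sqrt{D(R)}\big(\sqrt{D(R)}-\sqrt{D(3R)}\big),
\]
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
The function $D(R)$ has a limit at infinity, so $R^2h(R)\to0$ by Lemma \ref{lem:drop}. With $R_0=100D$ we have
\[
\int_{R_0}^\infty\frac{D(R)-D(3R)}{R}\,dR\le\int_{R_0}^{3R_0}\frac{D(R)}R\,dR\le D\log3 .
\]
Since $24\log3<27$, the integral bound follows.

For the converse, replace $g$ by $\min\{g,\varepsilon\}$, with $\varepsilon$ so small that $\int_0^\infty g\le1/2$. This does not change $g$ near infinity. Put
\[
\zeta(s)=s^{2-n}\int_0^st^{n-2}g(t)\,dt\le\frac12,\qquad f(s)=1+\int_s^\infty\frac{\zeta}{\sqrt{1-\zeta^2}} .
\]
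The function $f$ is finite, because $\int_0^\infty\zeta=\frac1{n-3}\int_0^\infty tg(t)\,dt$. The domain $\{(x',x_n):|x_n|\le f(|x'|)\}$ has two $C^2$ boundary components. At a boundary point with $|x'|=s$,
\[
H=s^{2-n}(s^{n-2}\zeta)'=g(s)\ge g(|x|).\qedhere
\]
\end{proof}

We end by showing that the Euclidean rate does not persist under a Ricci bound alone.

\begin{example}\label{ex}
For small $|t|$, consider on $\mathbb{R}\times S^2\times\mathbb{H}^2$ the metric
\[
dt^2+\tfrac14\cosh^2(\sqrt2\,t)\,g_{S^2}+\cos^2(\sqrt2\,t)\,g_{\mathbb{H}^2}.
\]
Its Ricci tensor is diagonal, with eigenvalues depending only on $t$, and $\Ric(\partial_t,\partial_t)\equiv0$. At $t=0$ the eigenvalues along $S^2$ and $\mathbb{H}^2$ are $2$ and $1$. So $\Ric\ge0$ for small $|t|$. The slices $\{t=\mathrm{const}\}$ have second fundamental form $O(t)$ and mean curvature $2\sqrt2\,(\tanh\sqrt2\,t-\tan\sqrt2\,t)=O(t^3)$.

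Let $s$ be the distance to a point of $\mathbb{H}^2$, and put $\varphi=(3+\log\cosh s)^{-1/2}$. The function $\log\cosh s$ has gradient of length at most $1$, and its Hessian has eigenvalues $1$ and $\cosh^{-2}s$. Hence $\Delta_{\mathbb{H}^2}\varphi\le-\varphi^3/4$ and $|\nabla\varphi|+|\Hess\varphi|=O(\varphi^3)$. For small $\varepsilon>0$, the manifold $X=\{|t|\le\varepsilon\varphi\}$ is complete with $\Ric\ge0$. On both of its boundary components,
\[
H=-\varepsilon\Delta_{\mathbb{H}^2}\varphi+O(\varepsilon^3\varphi^3)\ge\varepsilon\varphi^3/8\ge c\,(1+s)^{-3/2}
\]
for some $c>0$. Take $o$ with $t=0$ and $s=R$ large. Then $D=O(R^{-1/2})$, while $H$ is at least a constant times $R^{-3/2}$ on $\partial X\cap B_R(o)$. So the estimate of Theorem \ref{thm:local} can hold only if $\beta\le1/3$. Products with flat tori give the same conclusion for all $n\ge5$.
\end{example}

\begin{thebibliography}{CuM24}

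\bibitem[AG90]{AG90} U.~Abresch and D.~Gromoll, \emph{On complete manifolds with nonnegative Ricci curvature}, J. Amer. Math. Soc. \textbf{3} (1990), 355--374.

\bibitem[And15]{And15} B.~Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surveys in Differential Geometry \textbf{19}, International Press, 2015, 1--47.

\bibitem[CC96]{CC96} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996), 189--237.

\bibitem[CY75]{CY75} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CM26]{CM26} T.~H. Colding and W.~P. Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

\bibitem[CK92]{CK92} C.~B. Croke and B.~Kleiner, \emph{A warped product splitting theorem}, Duke Math. J. \textbf{67} (1992), 571--574.

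\bibitem[CuM24]{CuM24} A.~Cucinotta and A.~Mondino, \emph{A splitting theorem for manifolds with a convex boundary component and applications}, arXiv:2406.09784.

\bibitem[Eke74]{Eke74} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[Fra66]{Fra66} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem[Ge26]{Ge26} J.~Ge, \emph{Unbounded mean convex domains in Euclidean space}, arXiv:2605.16802.

\bibitem[Gro19]{Gro19} M.~Gromov, \emph{Mean curvature in the light of scalar curvature}, Ann. Inst. Fourier (Grenoble) \textbf{69} (2019), 3169--3194; arXiv:1812.09731.

\bibitem[HM90]{HM90} D.~Hoffman and W.~H. Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. \textbf{101} (1990), 373--377.

\bibitem[Kas83]{Kas83} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

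\bibitem[Per14]{Per14} R.~Perales, \emph{Volumes and limits of manifolds with Ricci curvature and mean curvature bounds}, arXiv:1404.0560.

\bibitem[Xue26]{Xue26} H.~Xue, \emph{A Frankel type theorem in Euclidean and hyperbolic spaces}, arXiv:2605.19679.

\end{thebibliography}

\end{document}
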